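\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{MainA}{Theorem~\ref{thm:qt}}
\newtheorem*{MainB}{Theorem~\ref{thm:path}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{q}}

\title{Local Convolution Inverses and a Short Proof\\ of the Antipode Theorem for Pathlike Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

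\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Kaufmann and Mo on convolution inverses for pathlike coalgebras and for coalgebras with a QT-sequence over a commutative ring. Both follow from one lemma, based on the fact that a unit modulo two ideals is a unit modulo their product. The proof uses neither infinite series nor iterated coproducts. In the pathlike case no linear map has to be extended, and the Ext hypothesis disappears. This yields the antipodes on a pathlike bialgebra, its quotients and its localization without any splitting assumption. For general QT-sequences we show that the Ext hypothesis cannot be omitted.

\smallskip\noindent
\emph{Key words:} convolution algebra; pathlike coalgebra; antipode; characters; localization

\noindent
\emph{2020 Mathematics Subject Classification:} 16T05; 16T15
\end{abstract}

\section{Introduction}

M\"obius inversion, the construction of antipodes and the renormalization of characters all require inverting a linear map $f\colon C\to A$ under convolution; see \cite{Kock} for the history. Over a field the standard tool is Takeuchi's lemma, by which it suffices to invert $f$ on the coradical \cite[Lemma~14]{Takeuchi}, \cite[Lemma~5.2.10]{Montgomery}. Kaufmann and Mo \cite{KM} carried this over to a commutative ground ring~$R$. They introduced QT-sequences, which replace the coradical filtration, and pathlike coalgebras, which include path and incidence coalgebras and the main examples coming from Feynman categories.

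Their proof follows Takeuchi's. It starts from a map on all of $C$ that inverts $f$ on the bottom term $F_0C$ of the filtration. This map is corrected by a geometric series, whose convergence is read off from iterated coproducts. For a pathlike coalgebra, one must first show that its filtration is a QT-sequence, then use the freeness of $F_0C$ to define the starting map there, and then use the vanishing of an Ext group to extend it. The question behind the present paper is:
\begin{quote}
Is it necessary to invert $f$ at all grouplike elements at the same time?
\end{quote}
It is not. At a single grouplike $g$, the map $x\mapsto\eps(x)f(g)^{-1}$ is an inverse, and it is already defined on all of $C$. We show in Lemma~\ref{lem:key} that such {\em local inverses} can be combined, that they propagate along the coproduct, and that they agree where they overlap. This lemma is the whole argument. It first gives \cite[Theorem~3.3]{KM}:

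\begin{MainA}
Let $C$ have a QT-sequence and let $A$ be an algebra with $\Ext^1_R(C/F_0C,A)=0$. Then $f\in\Hom(C,A)$ is $\star$-invertible if and only if $f|_{F_0C}$ is $\star$-invertible in $\Hom(F_0C,A)$.
\end{MainA}

Independently of this, it gives the central result on pathlike coalgebras, \cite[Theorem~3.21]{KM}, now without the hypothesis on Ext:

\begin{MainB}
Let $C$ be pathlike and let $A$ be any algebra. Then $f\in\Hom(C,A)$ is $\star$-invertible if and only if $f(g)\in A^\times$ for all grouplike $g$. A pathlike bialgebra is Hopf if and only if its grouplikes form a group.
\end{MainB}

The antipode criterion and its applications in \cite[Theorem~4.14]{KM} are stated there for all pathlike bialgebras, while the proofs given use a splitting or the Ext condition. These can fail even in rank two, see Example~\ref{ex:nonsplit}. We obtain the applications in the stated generality in Theorem~\ref{thm:app}.

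The ingredients of the lemma are classical. The correspondence between wedges in a coalgebra and products of ideals in its dual is in \cite[Chapter~IX]{Sweedler}. Formula~\eqref{eq:prod} is a form of Jacobson's circle operation, and on the diagonal it is Newton's iteration for a reciprocal. Patching inverses by uniqueness is the usual way to recognize units in an inverse limit. The closest earlier argument known to us is that of Makhlouf and \c{S}tefan \cite[Section~2.6]{MS}, who work over a field and lift an inverse along a filtration, one square-zero step at a time, extending a linear map at each step. The case of a field with $f(g)=1$ for all grouplikes is also treated, by the series, in \cite[Theorem~4.3]{Kock}. What we add is the use of all ideals modulo which $f$ is a unit, in place of one fixed chain. This is what allows the grouplikes to be handled one by one.

We fix notation in Section~\ref{sec:setup}, prove the lemma and the two theorems in Section~\ref{sec:main}, and treat quotients and localization in Section~\ref{sec:app}. We end in Section~\ref{sec:concl} with a comparison of the proofs. No result of \cite{KM} is used.

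\section{Coalgebras and their filtrations}\label{sec:setup}

\subsection{Setup and basic notation}

The ring $R$ is commutative and unital, algebras are unital and coalgebras are counital. For submodules $M,N$ of a coalgebra $C$, let $M\boxtimes N$ be the image of $M\ot N$ in $C\ot C$. As in \cite{KM}, a submodule $V$ is called a {\em subcoalgebra} if $\Delta(V)\subset V\boxtimes V$. An element $g$ is {\em semigrouplike} if $\Delta(g)=g\ot g$, and {\em grouplike} if also $\eps(g)=1$.

Let $E=\Hom(C,A)$ be the convolution algebra. We write its product $\star$ as juxtaposition, $(uv)(x)=\sum u(x_{(1)})v(x_{(2)})$, and its unit $\eta\circ\eps$ as $1$. Ideals are two-sided. An ideal $I\subset E$ {\em kills} $x\in C$ if $u(x)=0$ for all $u\in I$. Two kinds of quotients of $E$ will occur.
\begin{enumerate}\itemsep=0pt
\item[(a)] For a subcoalgebra $V$, the maps vanishing on $V$ form an ideal $V^\perp$. If $\Ext^1_R(C/V,A)=0$, every map $V\to A$ extends to $C$, so $E/V^\perp=\Hom(V,A)$. The induced product is convolution on $V$, computed from any expression of the coproduct with factors in $V$.
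\item[(b)] For a grouplike $g$, evaluation at $g$ is an algebra map $E\to A$, whose kernel we call $g^\perp$. It is always onto, since it sends the map $x\mapsto \eps(x)a$ to $a$. Thus $E/g^\perp=A$.
\end{enumerate}
In the graded setting one takes $E$ to be the degree preserving maps and replaces $A$ by $A_0$ in~(b). Nothing else changes.

\subsection{QT-sequences and pathlike coalgebras}

We recall the two definitions from \cite[Section~3]{KM}.

\begin{Definition}
A {\em QT-sequence} is an exhaustive filtration $F_0C\subset F_1C\subset\cdots$ by submodules, such that $F_0C$ is a subcoalgebra and
\begin{equation}\label{eq:qt}
\Delta(F_nC)\subset F_{n-1}C\boxtimes C+C\boxtimes F_{n-1}C,\qquad n\geq1.
\end{equation}
\end{Definition}

\begin{Definition}\label{def:path}
With $g,h,t$ running through the non-zero semigrouplikes, put $F_0C_{g,h}=Rg\cap Rh$,
\[
F_nC_{g,h}=\Big\{x \;\Big|\; \Delta(x)-x\ot g-h\ot x\in\sum_t F_{n-1}C_{g,t}\boxtimes F_{n-1}C_{t,h}\Big\},
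\]
and $F_nC=\sum_{g,h}F_nC_{g,h}$. The coalgebra is {\em pathlike} if $C=\sum_nF_nC$, all non-zero semigrouplikes are grouplike, and the grouplikes are a basis of $F_0C$.
\end{Definition}

Let $C$ be pathlike and put $C_{<n}=\sum_{m<n}F_mC$, so that $C_{<0}=0$. Then
\begin{equation}\label{eq:tri}
\Delta(x)\in h\ot x+C\boxtimes C_{<n}\qquad\text{for } x\in F_nC_{g,h}.
\end{equation}
For $n=0$ this holds because $x\in Rh$, and for $n\geq1$ it holds by definition, since $g\in F_0C$.

\section{Local inverses, convolution inverses and antipodes}\label{sec:main}

\subsection{Local inverses}

\begin{Definition}
Fix $f\in E$. An ideal $I\subset E$ {\em inverts} $f$ if $f$ is a unit modulo $I$. We let $D(f)$ be the set of those $x\in C$ that are killed by some ideal which inverts $f$.
\end{Definition}

\begin{Lemma}\label{lem:key}
For any coalgebra $C$ and any $f\in E$, the set $D=D(f)$ is a submodule, and:
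\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $\Delta(x)\in D\boxtimes C+C\boxtimes D$, then $x\in D$.
\item[$(2)$] If $D=C$, then $f$ is $\star$-invertible.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $k$ and $k'$ are inverses of $f$ modulo $I$ and $J$, then $k''=k+k'-kfk'$ is an inverse modulo $IJ$, because
\begin{equation}\label{eq:prod}
1-k''f=(1-kf)(1-k'f),\qquad 1-fk''=(1-fk)(1-fk').
\end{equation}
Since $IJ\subset I\cap J$, {\em any finite subset of $D$ is killed by a single ideal which inverts $f$}. In particular, $D$ is a submodule.

(1) Write $\Delta(x)=\sum y_i\ot z_i$ with a factor in $D$ in each term. Let $I$ invert $f$ and kill these factors. Then $(uv)(x)=\sum u(y_i)v(z_i)=0$ for $u,v\in I$. So $I^2$ kills $x$, and it inverts $f$.

(2) Put $\psi(x)=k(x)$, where $k$ is an inverse of $f$ modulo an ideal that kills $x$. Two choices $(I,k)$ and $(J,k')$ give the same value, as $k-k'=k(1-fk')-(1-kf)k'\in I+J$. Hence on any finite set $\psi$ agrees with a single $k$, inverse to $f$ modulo an ideal killing that set. The set $\{x,y,rx+y\}$ shows that $\psi$ is linear. The set consisting of $x$ and the tensor factors of $\Delta(x)$ gives $(\psi f)(x)=(kf)(x)=\eps(x)1_A$, and likewise for $f\psi$.
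\end{proof}

\subsection{QT-sequences}

\begin{Theorem}\label{thm:qt}
Let $C$ have a QT-sequence and let $A$ be an algebra with $\Ext^1_R(C/F_0C,A)=0$. Then $f\in\Hom(C,A)$ is $\star$-invertible if and only if $f|_{F_0C}$ is $\star$-invertible in $\Hom(F_0C,A)$.
\end{Theorem}

\begin{proof}
Restriction is an algebra map, so it preserves units. Conversely, if $f|_{F_0C}$ is a unit, then $(F_0C)^\perp$ inverts $f$ by (a), so $F_0C\subset D(f)$. By \eqref{eq:qt}, Lemma~\ref{lem:key}(1) and induction, every $F_nC$ lies in $D(f)$. Now apply Lemma~\ref{lem:key}(2).
\end{proof}

\subsection{Pathlike coalgebras}

\begin{Theorem}\label{thm:path}
Let $C$ be pathlike and let $A$ be any algebra. Then $f\in\Hom(C,A)$ is $\star$-invertible if and only if $f(g)\in A^\times$ for all grouplike $g$. A pathlike bialgebra is Hopf if and only if its grouplikes form a group.
\end{Theorem}

\begin{proof}
Evaluation at a grouplike is an algebra map, so it preserves units. Conversely, if all $f(g)$ are units, then each $g^\perp$ inverts $f$ by (b), so all grouplikes lie in $D(f)$. By \eqref{eq:tri}, Lemma~\ref{lem:key}(1) and induction, every $F_nC$ lies in $D(f)$. Now apply Lemma~\ref{lem:key}(2).

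For a bialgebra take $f=\id$, whose $\star$-inverse is by definition an antipode. Products and inverses of grouplikes are grouplike, since $\Delta$ and $\eps$ are algebra maps. So the grouplikes are all units exactly when they form a group.
\end{proof}

\noindent{\bf NB:} The proof uses only \eqref{eq:tri} and the fact that the $F_nC_{g,h}$ span $C$. It does not use that the grouplikes are independent, or that the $F_nC$ form a QT-sequence.

\subsection{The role of the Ext condition}

The two examples below are not needed for the proofs. They show that the Ext condition is a real restriction in the pathlike case, and that it cannot be omitted from Theorem~\ref{thm:qt}.

\begin{Example}\label{ex:nonsplit}
Let $R=\Z$. In the rational group algebra of the group $\{1,g\}$ of order two, put $x=(g-1)/2$ and $B=\Z1\oplus\Z x$. As $x^2=-x$ and $\Delta(x)=x\ot1+g\ot x$, this is a bialgebra. Its non-zero semigrouplikes are $1$ and $g$, and $x\in F_1B_{1,g}$, so it is pathlike. Here $B/F_0B=\Z/2$. Hence $F_0B$ is not a direct summand, and $\Ext^1_\Z(B/F_0B,B)=B/2B\neq0$.
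\end{Example}

\begin{Example}\label{ex:needed}
Let $R=\Z$ and consider the rational $2\times2$ matrix coalgebra, with $\Delta(e_{ij})=\sum_l e_{il}\ot e_{lj}$. Let $C$ be the lattice with basis $e_{11}$, $e_{12}$, $e_{22}$ and $x=e_{21}/2$, and let $F_0C$ be the span of the $e_{ij}$. Since $\Delta(x)=x\ot e_{11}+e_{22}\ot x$, putting $F_nC=C$ for $n\geq1$ gives a QT-sequence.

Let $A=\End_\Z\big(\bigoplus_{n\geq0}\Z\big)$, let $s,t\in A$ be the shifts with $ts=1$, and let $p=1-st$ be the projection to the first summand. Define $f(e_{11})=s$, $f(e_{12})=p$, $f(e_{22})=t$ and $f(x)=0$. In $\Hom(F_0C,A)=M_2(A)$ we have the well-known pair of inverse matrices
\[
f|_{F_0C}=\begin{pmatrix}s&p\\0&t\end{pmatrix},\qquad
\big(f|_{F_0C}\big)^{-1}=\begin{pmatrix}t&0\\p&s\end{pmatrix}.
\]
An inverse $\psi$ of $f$ on $C$ would satisfy $2\psi(x)=\psi(e_{21})=p$. This is impossible, as $p\notin2A$.
\end{Example}

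\section{Characters, quotients and localization}\label{sec:app}

\subsection{Three universal constructions}

Let $B$ be a pathlike bialgebra and $G$ its monoid of grouplikes. A {\em character} is an algebra map $\phi\colon B\to A$. It is {\em grouplike invertible}, {\em central} or {\em normalized} if $\phi(G)$ lies in $A^\times$, in the center of $A$, or in $\{1\}$, respectively. The following bialgebras are considered in \cite[Section~4]{KM}.
\begin{enumerate}\itemsep=0pt
\item The quotient $B/I_N$, where $I_N$ is generated by the $1-g$ with $g\in G$.
\item The quotient $B_\bq/I$. Here $B_\bq$ arises from $B$ by adjoining central invertible grouplikes $q_g$ with $q_gq_h=q_{gh}$, and $I$ is generated by the $q_g-g$.
\item The localization $BG^{-1}$, in which the elements of $G$ are inverted universally.
\end{enumerate}
The first two are bialgebras because a difference of grouplikes satisfies $\eps(a-b)=0$ and $\Delta(a-b)=a\ot(a-b)+(a-b)\ot b$. For the third, $\Delta$ and $\eps$ extend by the universal property, and the axioms hold because they hold on generators. All three meet the hypothesis of the next statement.

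\begin{Proposition}\label{prop:hopf}
Let $j\colon B\to H$ be a bialgebra map which sends $G$ to units. If $H$ is generated as an algebra by $j(B)$ and the $j(g)^{-1}$, then $H$ is Hopf.
\end{Proposition}

\begin{proof}
Call $j(x)$, for $x\in F_nB_{g,h}$, a letter of weight $n$, and call $j(g)^{-1}$ a letter of weight~$0$. Words in these letters span $H$. Let $H_{<n}$ be the span of the words of total weight less than $n$. By \eqref{eq:tri}, each letter $w$ of weight $n$ satisfies
\[
\Delta(w)\in\gamma\ot w+H\boxtimes H_{<n}
\]
for some invertible grouplike $\gamma$. Since $\Delta$ is multiplicative, so does each word of weight $n$. By (b), $\gamma\in D(\id_H)$. Lemma~\ref{lem:key}(1) and induction on the weight give $D(\id_H)=H$, and Lemma~\ref{lem:key}(2) provides the antipode.
\end{proof}

\subsection{Application to pathlike bialgebras}

\begin{Theorem}\label{thm:app}
Let $B$ be a pathlike bialgebra.
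\begin{enumerate}\itemsep=0pt
\item[$1.$] A character is $\star$-invertible if and only if it is grouplike invertible.
\item[$2.$] The bialgebras $B/I_N$, $B_\bq/I$ and $BG^{-1}$ are Hopf, and $B/I_N$ is connected.
\item[$3.$] A character $\phi$ that is grouplike normalized, respectively grouplike central and invertible, respectively grouplike invertible, induces a character $\bar\phi$ of the corresponding Hopf algebra. Its $\star$-inverse is $\bar\phi\circ S$, where $S$ is the antipode.
\item[$4.$] We have $B_\bq/I\simeq BG^{-1}/J$, where $J$ is generated by the $bg-gb$ with $b\in B$, $g\in G$. If $G$ is a right Ore set of non-zero-divisors, then $B\to BG^{-1}$ is injective.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part 1 is a case of Theorem~\ref{thm:path}. The antipodes in part 2 come from Proposition~\ref{prop:hopf}. Connectedness means that the Quillen filtration, given by $Q_0=R1$ and
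\[
Q_n=\{x\mid\Delta(x)-x\ot1-1\ot x\in Q_{n-1}\boxtimes Q_{n-1}\},
\]
is exhaustive. All of $G$ maps to $1$ in $B/I_N$, so by Definition~\ref{def:path} and induction $F_nB$ maps into $Q_n$, which proves this.

In part 3, $\bar\phi$ exists by the defining relations, with $q_g\mapsto\phi(g)$ in the second case. Composition with $\bar\phi$ is a map of convolution algebras. It sends the inverse pair $\id$, $S$ to $\bar\phi$, $\bar\phi\circ S$.

In part 4, both algebras are universal for algebra maps out of $B$ under which the elements of $G$ become units commuting with the image of $B$. The last claim is Ore's theorem \cite[Section~10A]{Lam}: if a multiplicative set $G$ consists of non-zero-divisors and $bG\cap gB\neq\varnothing$ for all $b\in B$, $g\in G$, then $B$ embeds in its universal localization at $G$.
\end{proof}

\begin{Remark}
This is \cite[Theorem~4.14]{KM}, with two points made explicit. A grouplike central character has to be grouplike invertible in order to lift to $B_\bq$. Also, the isomorphism in part 4 concerns the Laurent version $B_\bq$, and not the polynomial version $B_q$ printed there. Indeed, for $B=\Z[g]$ the element $g$ is not a unit in $B_q/I=\Z[g]$.
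\end{Remark}

\section{Conclusion}\label{sec:concl}

Both theorems come from the same observation: the part of $C$ on which $f$ is locally invertible is a submodule closed under wedges. The only computations are \eqref{eq:prod} and the uniqueness of inverses. There is no reduction to the case $f=1$ on $F_0C$, no estimate on iterated coproducts and no series to sum.

For Theorem~\ref{thm:qt} taken alone, Takeuchi's series can also be written up in a few lines, and we claim no saving in length over such an account. The main simplification is in the pathlike theorem. There the passage through QT-sequences, the basis of $F_0C$ and the extension problem all drop out, because evaluation at one grouplike is always onto. For the same reason the argument covers the non-split bialgebras, and it applies unchanged to the quotients and the localization, which need not be shown to be pathlike.

\end{document}
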